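\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{op}{Problem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Stm}[Thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Subinvariance of John domains]{The quasiconformal subinvariance of John domains in $\IR^n$: counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{John domain, carrot arc, quasiconformal mapping, quasihyperbolic metric, subinvariance.}

\begin{abstract}
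Heinonen asked in 1989 whether a quasiconformal mapping onto a John domain sends John subdomains to John domains. Huang, Li, Ponnusamy and Wang stated an affirmative answer for bounded domains. We show that their statement is false in every dimension $n\ge2$. We then give a short proof of its conclusion under one additional hypothesis, which is also necessary when the mapping is defined on a John domain. A weaker conclusion is proved under the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

This paper concerns the images of John subdomains under quasiconformal mappings. John domains go back to \cite{Jo} and owe their name to Martio and Sarvas \cite{MS}. We use the carrot definition, which is recalled in Section \ref{sec-2}. In what follows, $D$ and $D'$ are domains in $\IR^n$, $n\geq2$, the mapping $f:D\to D'$ is a $K$-quasiconformal homeomorphism, and $d_G(x)$ is the distance from $x$ to the boundary of a domain $G$.

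Fern\'andez, Heinonen and Martio \cite{FHM} showed that if $D'$ is a QED domain, then $f$ maps QED subdomains of $D$ onto QED domains. For John subdomains, one has the following consequence of a theorem of V\"ais\"al\"a. We shall not use it, and we refer to \cite{Va89} for broad domains.

\begin{Thm}[{\cite[Theorem 2.20]{Va89}}]\label{ThmA}
If $D'$ is broad, then $f$ maps John subdomains of $D$ onto John domains.
\end{Thm}

This led to the following question, recorded by Heinonen \cite{H}.

\begin{op}\label{prob}
Does the conclusion of Theorem \ref{ThmA} hold when $D'$ is assumed to be John instead of broad?
\end{op}

Huang, Li, Ponnusamy and Wang \cite{HLPW} gave counterexamples in which $D$ or $D'$ is unbounded. Their main theorem deals with the remaining case.

\begin{Stm}[{\cite[Theorem 1.1]{HLPW}}]\label{StmB}
Let $D$ and $D'$ be bounded, and let $D'$ be $a$-John with center $y_0'=f(y_0)$. If $D_1\subset D$ is $c$-John with center $z_0$, then $f(D_1)$ is $\tau$-John with center $f(z_0)$, where $\tau$ depends only on $n$, $K$, $a$, $c$ and $\diam(D)/d_D(y_0)$.
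\end{Stm}

We set out to simplify the long proof of Statement \ref{StmB}. This cannot be done, because \emph{the statement is false}. It remains false if one gives up both the prescribed center and the control of $\tau$.

\begin{thm}\label{thm1}
For every $n\ge2$ there are a bounded John domain $D\subset\IR^n$ with center $y_0$, a quasiconformal mapping $f$ of $D$ onto itself with $f(y_0)=y_0$, and a John subdomain $D_1\subset D$ with center $y_0$, such that $f(D_1)$ is not a John domain.
\end{thm}

Thus Problem \ref{prob} has a negative answer for bounded domains as well. A simpler example, Example \ref{ex1}, shows that the assertion about the center fails even when $D'$ and $D_1$ are convex.

The ratio in Statement \ref{StmB} bounds $d_D(x)/d_D(y_0)$ for $x\in D$. To repair the statement, we require such a bound along the whole preimage of a carrot arc from $f(x)$ to $y_0'$, and not just at its endpoint $y_0$. For $a,b\geq1$ and $y_0'\in D'$, consider the following condition.

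\medskip
\noindent{\bf Condition $J(a,b)$.} For every $x\in D$ there is an $a$-carrot arc $\beta'$ in $D'$ from $f(x)$ to $y_0'$ such that
\begin{equation}\label{J}
d_D(x)\le b\,d_D(u)\quad\text{for all }u\in f^{-1}(\beta').
\end{equation}

Without \eqref{J}, this says exactly that $D'$ is $a$-John with center $y_0'$.

\begin{thm}\label{thm2}
Let $D$ and $D'$ be bounded, and let $y_0'=f(y_0)\in D'$.
\begin{enumerate}
\item Suppose that $J(a,b)$ holds. If $D_1\subset D$ is $c$-John with center $z_0$, then $f(D_1)$ is $\tau$-John with center $f(z_0)$, where $\tau=\tau(n,K,a,b,c)$.
\item Conversely, suppose that $D$ is $c$-John with center $y_0$, and that $f$ maps every $(1+3c)$-John subdomain with center $y_0$ onto a $\tau$-John domain with center $y_0'$. Then $J(\tau,2+2c)$ holds.
\end{enumerate}
\end{thm}

Our last result needs no hypothesis beyond those of Statement \ref{StmB}.

\begin{thm}\label{thm3}
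Let $D$ and $D'$ be bounded, let $D'$ be $a$-John, and let $D_1$ be a subdomain of $D$. There is $C=C(n,K,a,c)$ with the following properties.
\begin{enumerate}
\item Every $c$-carrot arc $\gamma$ in $D_1$ satisfies
$$\diam f(\gamma)\le C\max_{w\in\gamma}d_{f(D_1)}(f(w)).$$
\item If $D_1$ is $c$-John, $x'\in f(D_1)$ and $0<r<\diam f(D_1)$, then $f(D_1)\cap\IB(x',r)$ contains a ball of radius $r/C$.
\end{enumerate}
\end{thm}

\begin{rem}
(1) In \cite[Theorem 6.1]{HLPW}, the inequality of Theorem \ref{thm3}(1) is asserted for certain carrot arcs, with the maximum replaced by the value at the terminal point. The difference is that the true inequality allows $f(D_1)$ to have narrow necks.

(2) One idea of our proofs is taken from the proof of \cite[Theorem 5.1]{HLPW}: carrot arcs issuing from many points are followed up to a common scale, where two of them must come close. A packing argument of this kind with rapidly increasing scales, as in our Lemma \ref{lem-end}, appears in \cite{GGHW}. No result of \cite{HLPW} or \cite{GGHW} is used.

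(3) Straightening a cone to a cylinder is a classical device, see \cite{GV}. Our main example is related to the observation of Gehring, Hag and Martio \cite{GHM} that quasihyperbolic geodesics in John domains need not be cone arcs.

(4) All references to \cite{HLPW} are to its arXiv version. We have not compared it with the journal version.
\end{rem}

Section \ref{sec-2} collects the definitions and the standard results that we quote. Section \ref{sec-3} contains the counterexamples and locates a gap in \cite{HLPW}. In Section \ref{sec-4} we prove two elementary lemmas on carrot arcs, and in Section \ref{sec-5} we prove Theorems \ref{thm2} and \ref{thm3}.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
We write $\IB(x,r)$ and $\mathbb S(x,r)$ for open balls and spheres, $\ell(\gamma)$ for the length of an arc $\gamma$, and $\gamma[x,y]$ for its subarc from $x$ to $y$. An arc may reduce to a point. Primes denote images under $f$. In a proof, $C\ge1$ may change from one occurrence to the next, but it depends only on the data named in the statement being proved.

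\subsection{John domains and carrot arcs}

\begin{defn}
Let $c\geq1$. A rectifiable arc $\gamma$ in $G$ starting at $x$ is a \emph{$c$-carrot arc} in $G$ if $\ell(\gamma[x,z])\le c\,d_G(z)$ for all $z\in\gamma$. A bounded domain $G$ is \emph{$c$-John with center} $x_0\in G$ if there is a $c$-carrot arc in $G$ from each point of $G$ to $x_0$.
\end{defn}

Subarcs of $c$-carrot arcs are $c$-carrot arcs, and a $c$-carrot arc in $G$ is one in every larger domain. If a concatenation of two arcs satisfies the carrot inequality, then so does the arc obtained by leaving the first arc as soon as it meets the second.

Suppose that $G$ is convex and $\IB(x_0,r)\subset G\subset\IB(x_0,R)$. If $x\in\overline G$ and $0<\lambda\le1$, then $G$ contains the ball of radius $\lambda r$ about $(1-\lambda)x+\lambda x_0$. Hence
\begin{equation}\label{convex}
|x-z|\le (R/r)\,d_G(z)\quad\text{for all } z\in[x,x_0].
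\end{equation}

Length may be replaced by diameter in the definition of a John domain.

\begin{Thm}[{\cite[Section 2]{MS}, \cite[Section 2]{NV}}]\label{ThmC}
Let $G\subset\IR^n$ be a bounded domain and $x_0\in G$. Suppose that every $x\in G$ is joined to $x_0$ by an arc $\gamma\subset G$, not necessarily rectifiable, with $\diam\gamma[x,z]\le\rho\,d_G(z)$ for all $z\in\gamma$. Then $G$ is $\tau$-John with center $x_0$, where $\tau=\tau(n,\rho)$.
\end{Thm}

\subsection{The quasihyperbolic metric}
The distance $k_G(x,y)$ is the infimum of $\int_\gamma|dz|/d_G(z)$ over the rectifiable arcs joining $x$ and $y$ in $G$. Since $d_G$ is $1$-Lipschitz, one has (see \cite{GP})
\begin{equation}\label{k-low}
k_G(x,y)\ge\log\Big(1+\frac{|x-y|}{\min\{d_G(x),d_G(y)\}}\Big)\ge\Big|\log\frac{d_G(x)}{d_G(y)}\Big|.
\end{equation}
Integration along a segment gives
\begin{equation}\label{k-up}
k_G(x,y)\le-\log\Big(1-\frac{|x-y|}{d_G(x)}\Big)\quad\text{if }|x-y|<d_G(x).
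\end{equation}

\subsection{Quasiconformal mappings}
For an invertible matrix $A$, put $H(A)=\|A\|\,\|A^{-1}\|$. Then $H(AB)\le H(A)H(B)$ and $H(A^{-1})=H(A)$. A locally bilipschitz homeomorphism whose derivative satisfies $H\le H_0$ almost everywhere is $H_0^{n-1}$-quasiconformal, by the analytic definition \cite[Section 34]{Va71}.

We need two distortion theorems for proper subdomains $D,D'$ of $\IR^n$. Both apply to $f^{-1}$ as well.

\begin{Thm}[{\cite[Theorem 3]{GO}}]\label{ThmD}
There is $\mu=\mu(n,K)$ such that, with $\theta=K^{1/(1-n)}$,
$$k_{D'}(x',y')\le\mu\max\{k_D(x,y),k_D(x,y)^\theta\}\quad\text{for all }x,y\in D.$$
In particular, $k_{D'}(x',y')\le\mu(k_D(x,y)+1)$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 2.4]{Va81}}]\label{ThmE}
There is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $n$ and $K$, such that if $z\in D$, $p,q\in\IB(z,d_D(z)/2)$ and $|q-z|\le t|p-z|$, then $|q'-z'|\le\eta(t)|p'-z'|$.
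\end{Thm}

\section{Counterexamples in bounded domains}\label{sec-3}

Write points of $\IR^n$ as $(y,s)$ with $y\in\IR^{n-1}$ and $s\in\IR$. Let $Z=\{(u,t):|u|<1\}$ be the infinite cylinder. For $\eps>0$, the formula
$$\Phi_\eps(u,t)=\eps\big(e^{|t|}u,\ \sgn(t)(e^{|t|}-1)\big)$$
defines a locally bilipschitz homeomorphism of $Z$ onto the hourglass $\{(y,s):|y|<\eps+|s|\}$. Note that $\eps+|s|=\eps e^{|t|}$. For $t\ne0$, the derivative of $\Phi_\eps$ is
$$\eps e^{|t|}\begin{pmatrix}I&\sgn(t)u\\0&1\end{pmatrix}.$$
The last matrix and its inverse have norm at most $2$. So the derivative has $H\le4$, whatever the value of $\eps$. The same bound holds for $\Psi_\eps(u,t)=\eps e^t(u,1)$, which maps $Z$ onto the cone $\{|y|<s\}$.

Nothing in the cylinder marks the position of the waist of the hourglass. The first example removes the waist, and the second moves it.

\begin{exam}\label{ex1}
Let $0<\eps<1/10$, let $f=\Psi_\eps\circ\Phi_\eps^{-1}$, and put
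$$D=\{|y|<\eps+|s|<1\},\qquad D_1=D\cap\{s<0\},$$
$$y_0=(0,\tfrac12-\eps),\qquad z_0=(0,\eps-\tfrac12).$$
Then $f$ is $16^{n-1}$-quasiconformal, the domains $D'=f(D)$ and $D_1$ are convex and $6$-John with centers $f(y_0)$ and $z_0$, and $\diam(D)/d_D(y_0)\le9$. However, if $f(D_1)$ is $\tau$-John with center $f(z_0)$, then $\tau\ge\eps^{-1}-2$.
\end{exam}

\begin{exam}\label{ex2}
Let $e_1$ be a unit vector in $\IR^{n-1}$. For $j=1,2,\dots$, put
$$p_j=2^{-j}e_1,\qquad r_j=2^{-j-3},\qquad \eps_j=e^{-2j}r_j,$$
$$G_j=\{(y,s):|y-p_j|<\eps_j+|s|,\ |s|<1\}.$$
Let $D=\bigcup_jG_j$, $D_1=D\cap\{s>0\}$ and $y_0=(0,\frac34)$. Then $D$ and $D_1$ are John domains with center $y_0$. There is a $32^{n-1}$-quasiconformal mapping $f$ of $D$ onto itself which fixes $y_0$ and for which $f(D_1)$ is not John.
\end{exam}

Example \ref{ex2} proves Theorem \ref{thm1}.

\begin{proof}[The proof of Example \ref{ex1}]
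The derivative of $f$ has $H\le16$. Explicitly,
$$f(y,s)=(y,s+\eps)\ \text{ if }s\ge0,\qquad f(y,s)=\frac{\eps^2}{(\eps-s)^2}\,(y,\eps-s)\ \text{ if }s<0.$$
Therefore $f(y_0)=(0,\frac12)$, $f(z_0)=(0,2\eps^2)$, and
$$D'=\{|y|<s,\ \eps^2<s<1\},\qquad f(D_1)=\{|y|<s,\ \eps^2<s<\eps\}.$$
Each of the convex domains $D'$ and $D_1$ contains the ball of radius $1/3$ about its proposed center and lies in the concentric ball of radius $2$. By \eqref{convex}, both are $6$-John. Also $\diam D\le3$ and $d_D(y_0)\ge1/3$.

The point $f(z_0)$ is within distance $\eps^2$ of $\partial f(D_1)$. If $f(D_1)$ is $\tau$-John with this center, then all its points are within distance $\tau\eps^2$ of $f(z_0)$. Hence $\tau\eps^2\ge\eps-2\eps^2$.
\end{proof}

\begin{proof}[The proof of Example \ref{ex2}]
We begin with the John property. Each $G_j^+=G_j\cap\{s>0\}$ is convex, and
$$\IB(y_0,\tfrac18)\subset G_j^+\subset\IB(y_0,2).$$
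By \eqref{convex}, $D_1=\bigcup_j G_j^+$ is $16$-John with center $y_0$, and the segment from any point of $D\cap\{s\ge0\}$ to $y_0$ is a $16$-carrot arc in $D$. By symmetry, the same holds for the segment from any point of $D\cap\{s<0\}$ to $-y_0$. Continue these last segments by the fixed polygonal arc from $-y_0$ through $(p_1,0)$ to $y_0$. This arc is a compact subset of $D$, so $d_D$ has a positive lower bound on it. Thus $D$ is John with center $y_0$.

Next we construct $f$. Put $\Phi_j=(p_j,0)+\Phi_{\eps_j}$ and
$$N_j=\Phi_j(Z\cap\{|t|\le2j\})=\{|y-p_j|<\eps_j+|s|\le r_j\}\subset G_j.$$
We claim that
\begin{equation}\label{disj}
\overline{N_j}\cap G_i=\emptyset\quad\text{for }i\ne j.
\end{equation}
Indeed, a common point would give
$$|p_i-p_j|\le r_j+(\eps_i+r_j)\le\tfrac38\max\{2^{-i},2^{-j}\},$$
whereas $|p_i-p_j|\ge\frac12\max\{2^{-i},2^{-j}\}$.

The function $\varphi_j(t)=t-\max\{0,j-|t|/2\}$ is a piecewise linear homeomorphism of $\IR$ with slopes $1$, $\frac12$ and $\frac32$. It is the identity for $|t|\ge2j$, and $\varphi_j(0)=-j$. Define $f$ on $G_j$ by
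$$f(\Phi_j(u,t))=\Phi_j(u,\varphi_j(t)).$$
This is a locally bilipschitz homeomorphism of $G_j$ onto itself. It is the identity outside $N_j$, and its derivative has $H\le4\cdot2\cdot4$ almost everywhere. By \eqref{disj}, the definitions on $G_i$ and $G_j$ both give the identity on $G_i\cap G_j$. The sets $G_j$ are open and cover $D$, so $f$ is a $32^{n-1}$-quasiconformal mapping of $D$ onto itself. It fixes $y_0$, which lies in no $N_j$.

It remains to examine $D_1'=f(D_1)$. Put
$$S_j=\Phi_j(Z\cap\{t=0\}),\qquad L_j=\Phi_j(Z\cap\{-j<t<0\}).$$
Since $\varphi_j(0)=-j$, we have $f(G_j^+)=G_j^+\cup S_j\cup L_j$. By \eqref{disj}, $D_1'\setminus S_j$ is the disjoint union of the open sets $L_j$ and $G_j^+\cup\bigcup_{i\ne j}f(G_i^+)$. Hence every arc in $D_1'$ from
$$x_j=\Phi_j(0,-j/2)\in L_j$$
to a point outside $L_j$ contains a point $z\in S_j$. The rim $\{|y-p_j|=\eps_j,\ s=0\}$ lies in $\overline{N_j}\setminus G_j$, so it misses $D$ by \eqref{disj}. Therefore
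$$d_{D_1'}(z)\le\eps_j,\qquad\text{while}\qquad|x_j-z|\ge\eps_j(e^{j/2}-1).$$
Suppose that $D_1'$ is $\tau$-John with some center. The center lies in at most one $L_j$, so $\tau\ge e^{j/2}-1$ for all other $j$. This is impossible.
\end{proof}

\begin{rem}
(1) The argument of \cite{HLPW} has a gap in Lemma 6.16, the first lemma of Part II. There \cite[Theorem 6.1]{H} is applied to $f^{-1}$ with the set $A=D'_{3,1}$ and the base point $x'_{3,k_{3,0}}$. That theorem requires the base point to belong to $A$. But $x'_{3,k_{3,0}}$ is the center of the last ball of the larger domain $D'_{3,0}$, and it need not lie in $D'_{3,1}$.

(2) The application \cite[Theorem 1.2]{HLPW} fails too. In Example \ref{ex1}, apply it to $g=f^{-1}$ and $A=f(D_1)$. Its data stay bounded as $\eps\to0$. The points $p=(0,\eps/3)$, $q=(0,2\eps^2)$ and $v=(0,2\eps/3)$ of $A$ satisfy $|p-q|\le|p-v|$, and yet
$$\frac{|g(p)-g(q)|}{|g(p)-g(v)|}=\frac{1-6\eps}{3\eps}.$$
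On the axis the internal and Euclidean distances agree. So the mappings $g|_A$ are not uniformly quasisymmetric in the internal metrics.
\end{rem}

\section{Two properties of carrot arcs}\label{sec-4}

Let $\gamma$ be a carrot arc in $G$ starting at $x$. Its \emph{logarithmic parametrization} $\gamma:[0,T]\to G$ is defined by
$$d_G(x)+\ell(\gamma[x,\gamma(t)])=e^td_G(x).$$
The first lemma is the familiar fact that carrot arcs are quasigeodesics.

\begin{lem}\label{lem-par}
Let $\gamma$ be a $c$-carrot arc in $G$ starting at $x$, with its logarithmic parametrization. Then for $s,t\in[0,T]$,
\begin{gather}
d_G(\gamma(t))\le e^td_G(x)\le(1+2c)\,d_G(\gamma(t)),\label{par1}\\
|t-s|-\log(1+2c)\le k_G(\gamma(s),\gamma(t))\le(1+2c)|t-s|.\label{par2}
\end{gather}
\end{lem}

\begin{proof}
With $l=\ell(\gamma[x,\gamma(t)])$, we have
$$d_G(\gamma(t))\le d_G(x)+l\le d_G(\gamma(t))+2l\le(1+2c)\,d_G(\gamma(t)),$$
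which is \eqref{par1}. The speed of $\gamma$ is $e^td_G(x)$, so \eqref{par1} gives the upper bound in \eqref{par2}. The lower bound follows from \eqref{par1} and \eqref{k-low}.
\end{proof}

The second lemma says that, at a given scale and place, the carrot arcs of a John domain gather into boundedly many groups.

\begin{lem}\label{lem-class}
Let $G$ be $a$-John with center $x_0$, and let $E\subset G$ have diameter $R>0$. For each $x\in E$, let $\beta_x$ be an $a$-carrot arc in $G$ from $x$ to $x_0$. Then there are points $x^*\in\beta_x$ and a partition of $E$ into at most $N=N(n,a)$ classes such that
\begin{enumerate}
\item $k_G(x,x^*)\le3a\log(1+R/d_G(x))$ for all $x\in E$;
\item $k_G(x^*,y^*)\le1$ whenever $x$ and $y$ are in the same class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x^*$ be the point of $\beta_x$ with $\ell(\beta_x[x,x^*])=\min\{R,\ell(\beta_x)\}$. Then (1) follows from \eqref{par2}.

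We have $d_G(x^*)\ge R/(2a)$. If $\ell(\beta_x)\ge R$, this follows from the carrot inequality. Otherwise $x^*=x_0$, and $R\le\diam G\le2a\,d_G(x_0)$.

All the points $x^*$ lie in a closed ball of radius $2R$. Cut this ball into $N(n,a)$ sets of diameter at most $R/(4a)$, and classify $x$ by the set containing $x^*$. Within a class, $|x^*-y^*|\le d_G(x^*)/2$, and (2) follows from \eqref{k-up}.
\end{proof}

\section{The corrected subinvariance property}\label{sec-5}

In this section $D$ and $D'$ are bounded. We first estimate the image of a carrot arc in terms of $d_{D'}$, and then pass from $D$ to a subdomain.

\subsection{The images of carrot arcs in $D$}
Let $\gamma:[0,T]\to D$ be a $c$-carrot arc in $D$ with its logarithmic parametrization, and put $\alpha=f\circ\gamma$. By \eqref{par2} and Theorem \ref{ThmD}, applied to $f$ and to $f^{-1}$,
\begin{equation}\label{qg}
\frac{|t-s|}{C}-1\le k_{D'}(\alpha(s),\alpha(t))\le C(|t-s|+1),
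\end{equation}
where $C=C(n,K,c)$.

\begin{lem}\label{lem-max}
If $D'$ is $a$-John and $\gamma$ is a $c$-carrot arc in $D$, then
$$\diam\gamma'\le C\max_{w\in\gamma}d_{D'}(w'),\qquad C=C(n,K,a,c).$$
\end{lem}

\begin{proof}
Let $R=\diam\gamma'$ and let $M$ be the maximum. We may assume that $R>M$. For the integers $j\in[0,T]$, put $d_j=d_{D'}(\alpha(j))$. By \eqref{qg} and \eqref{k-low}, the piece $\alpha([j,j+1]\cap[0,T])$ has diameter at most $Cd_j$. Hence $R\le C\sum_jd_j$.

Apply Lemma \ref{lem-class} to $E=\gamma'$ in $D'$, and let $0<\lambda<M$. Suppose that $d_i,d_j>\lambda$ and that $\alpha(i),\alpha(j)$ are in the same class. Then
$$k_{D'}(\alpha(i),\alpha(j))\le6a\log(1+R/\lambda)+1,$$
so \eqref{qg} gives $|i-j|\le C(1+\log(R/\lambda))$. As there are at most $N$ classes,
$$\#\{j:d_j>\lambda\}\le C\big(1+\log(R/\lambda)\big).$$
It follows that
$$R\le C\sum_jd_j=C\int_0^M\#\{j:d_j>\lambda\}\,d\lambda\le CM\Big(2+\log\frac RM\Big).$$
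This inequality bounds $R/M$.
\end{proof}

Under $J(a,b)$, the maximum is comparable to the value at the terminal point.

\begin{lem}\label{lem-end}
If $J(a,b)$ holds and $\gamma$ is a $c$-carrot arc in $D$ ending at $z$, then
$$\diam\gamma'\le C\,d_{D'}(z'),\qquad C=C(n,K,a,b,c).$$
\end{lem}

\begin{proof}
Let $d_{D'}\circ f$ attain its maximum $M$ on $\gamma$ at $w$. By Lemma \ref{lem-max}, it suffices to prove that $M\le Cd_{D'}(z')$. We may assume that $w\ne z$. Replace $\gamma$ by $\gamma[w,z]$, with its own logarithmic parametrization on $[0,T]$, and put $\alpha=f\circ\gamma$. By \eqref{qg} and \eqref{k-low},
\begin{equation}\label{decay}
d_{D'}(\alpha(s))\ge e^{-C(s+1)}M\quad\text{for }s\in[0,T].
\end{equation}
So it is enough to bound $T$.

Apply Lemma \ref{lem-class} to $E=\gamma'$, using the arcs provided by $J(a,b)$. Since $\diam E\le CM$ by Lemma \ref{lem-max}, \eqref{decay} gives
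$$k_{D'}(\alpha(s),\alpha(s)^*)\le C(s+1).$$
Suppose that $\alpha(s)$ and $\alpha(t)$ are in the same class, and let $u=f^{-1}(\alpha(t)^*)$. Passing from $w'$ through $\alpha(s)$ and $\alpha(s)^*$ to $u'$, we get $k_{D'}(w',u')\le C(s+1)$. By Theorem \ref{ThmD}, $k_D(w,u)\le C(s+1)$. Now \eqref{par1}, \eqref{J} and \eqref{k-low}, in this order, yield
$$\frac{e^td_D(w)}{1+2c}\le d_D(\gamma(t))\le b\,d_D(u)\le b\,e^{C(s+1)}d_D(w).$$
Thus there is $\Lambda=\Lambda(n,K,a,b,c)\ge1$ such that $t\le\Lambda(s+1)$ whenever $\alpha(s)$ and $\alpha(t)$ are in the same class.

The $N+1$ numbers $t_i=(3\Lambda)^i$, $0\le i\le N$, satisfy $t_j>\Lambda(t_i+1)$ for $j>i$. If all of them belonged to $[0,T]$, the points $\alpha(t_i)$ would lie in $N+1$ different classes. Hence $T<(3\Lambda)^N$.
\end{proof}

\subsection{The passage to a subdomain}

\begin{lem}\label{lem-sub}
If $D_1$ is a subdomain of $D$ and $\gamma$ is a $c$-carrot arc in $D_1$ ending at $z$, then
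$$\min\{\diam\gamma',\,d_{D'}(z')\}\le C_0\,d_{D_1'}(z'),\qquad C_0=C_0(n,K,c).$$
\end{lem}

\begin{proof}
Let $r=d_{D_1}(z)$. The set $f(\IB(z,r/4))$ is relatively compact in $D_1'$, and the ball $\IB(z',d_{D_1'}(z'))$ is not. So this ball meets $f(\mathbb S(z,r/4))$. In other words, there is a point $p$ with
$$|p-z|=r/4\quad\text{and}\quad|p'-z'|<d_{D_1'}(z').$$

Suppose first that $cr<d_D(z)/2$. Every $q\in\gamma$ satisfies $|q-z|\le cr=4c|p-z|$. Theorem \ref{ThmE} then gives $\diam\gamma'\le2\eta(4c)\,d_{D_1'}(z')$.

Suppose next that $cr\ge d_D(z)/2$. Then $k_D(z,p)\ge\log(1+\frac1{8c})$ by \eqref{k-low}. Theorem \ref{ThmD} for $f^{-1}$ gives $k_{D'}(z',p')\ge\kappa$ for some $\kappa=\kappa(n,K,c)>0$. By \eqref{k-up},
$$(1-e^{-\kappa})\,d_{D'}(z')\le|p'-z'|<d_{D_1'}(z').\qedhere$$
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}
(1) Let $x\in D_1$, and let $\gamma$ be a $c$-carrot arc in $D_1$ from $x$ to $z_0$. For $z\in\gamma$, put $\Delta=\diam\gamma'[x',z']$. Lemmas \ref{lem-end} and \ref{lem-sub}, applied to $\gamma[x,z]$, give
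$$\Delta\le C\min\{\Delta,d_{D'}(z')\}\le CC_0\,d_{D_1'}(z').$$
The assertion follows from Theorem \ref{ThmC}.

(2) Let $x\in D$, and let $\gamma$ be a $c$-carrot arc in $D$ from $x$ to $y_0$. Put
$$U=\bigcup_{v\in\gamma}\IB(v,d_D(v)/2).$$
If $v$ precedes $w$ on $\gamma$, then $d_D(v)\le(1+c)\,d_D(w)$. Consequently,
\begin{equation}\label{U}
d_D(x)\le2(1+c)\,d_D(u)\quad\text{for all }u\in U.
\end{equation}
Join a point $p\in\IB(v,d_D(v)/2)$ to $y_0$ by $[p,v]$ followed by $\gamma[v,y_0]$. At a point $q\in[p,v]$, the length travelled is at most $d_U(q)$. At a point $w\in\gamma[v,y_0]$, it is at most
$$\tfrac12d_D(v)+c\,d_D(w)\le\tfrac12(1+3c)\,d_D(w)\le(1+3c)\,d_U(w).$$
Thus $U$ is $(1+3c)$-John with center $y_0$. By hypothesis, there is a $\tau$-carrot arc in $f(U)$, and hence in $D'$, from $x'$ to $y_0'$. Its preimage lies in $U$, so \eqref{U} gives \eqref{J} with $b=2+2c$.\qed

\subsection{The proof of Theorem \ref{thm3}}
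(1) Let $\gamma$ run from $x$ to $z$, and put $M=\max_{w\in\gamma}d_{D_1'}(w')$. Let $v$ be the last point of $\gamma$ with $\diam\gamma'[x',v']\le C_0M$. If $v=z$, we are done. Otherwise, Lemma \ref{lem-sub} applied to $\gamma[x,w]$ shows that $d_{D'}(w')\le C_0M$ for every $w$ after $v$. By continuity, this also holds for $w=v$. Lemma \ref{lem-max} now gives $\diam\gamma'[v',z']\le CM$, and (1) follows.

(2) Choose $y\in D_1$ with $|x'-y'|>r/2$, and join $x$ and $y$ to the center of $D_1$ by $c$-carrot arcs. Their images form a path from $x'$ to $y'$. Stop this path when it first meets $\mathbb S(x',r/2)$. The stopped path consists of at most two images of $c$-carrot arcs, and one of these images has diameter at least $r/4$. By (1), it contains a point $w'$ with $d_{D_1'}(w')\ge r/(4C)$. Since $|w'-x'|\le r/2$, the ball $\IB(w',r/(4C))$ lies in $D_1'\cap\IB(x',r)$.\qed

\end{document}
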